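\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T2A,T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DD}{\text{\usefont{T2A}{cmr}{m}{n}\CYRD}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\As}{\mathcal{A}^s}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Large@}{}
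\newcommand{\LMod}{\widehat{\mathrm{Mod}}{}^{\cA}}
\newcommand{\Cob}{\mathrm{Cob}_{/l}}
\newcommand{\KhT}[1]{[\![#1]\!]}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The tangle invariants agree, by twisting]{Khovanov invariants via Fukaya categories:\\ a short proof that the tangle invariants agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kotelskiy, Watson, and Zibrowius showed, with the help of a computer, that the Khovanov theoretic invariants $L_T$ and $\DD_1(T)$ of a pointed 4-ended tangle $T$ are equivalent. We give a short proof by hand, based on the fact that the algebra underlying $\DD_1(T)$ is obtained by twisting the algebra underlying $L_T$.
\end{abstract}

\maketitle

\section{Introduction}

Bar-Natan's complex of a tangle~\cite{BN} has been placed in the Fukaya category of the 4-punctured sphere in two ways. Both apply to \emph{pointed} 4-ended tangles $T$, ie those with one distinguished end. Hedden, Herald, Hogancamp, and Kirk~\cite{HHHK} assign to $T$ a twisted complex $L_T$ over the $A_\infty$-algebra $\cA$ of two figure-8 curves. Kotelskiy, Watson, and Zibrowius~\cite{KWZ19} assign to it a twisted complex $\DD_1(T)$ over the algebra $\cB$ of two arcs. Write $\Mod^{\cA}$ and $\Mod^{\cB}$ for the two categories of twisted complexes. The purpose of this note is to give a simpler proof of the following result of~\cite{KWZ20}.

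\begin{main}
There is an $A_\infty$-functor
\[
\bG\colon\Mod^{\cA}\longrightarrow\Mod^{\cB}
\]
which is a quasi-isomorphism onto a full subcategory, and for which $\bG(L_T)$ is homotopy equivalent to $\DD_1(T)$ for every pointed 4-ended tangle $T$. Hence the homotopy type of either invariant determines that of the other.
\end{main}

\subsection{The two proofs}

The proof in~\cite{KWZ20} rests on two calculations. First, an $A_\infty$-functor $\cA\to\Mod^{\cB}$ with components of orders one, two, and three is written down, and its relations of lengths two to five are checked by computer. Then two bimodules over $\cB$ are compared by means of explicit maps with infinitely many terms.

Both calculations disappear if one goes in the opposite direction. The algebra $\cA$ contains an element $b$ of square zero, and twisting $\cA$ by $Hb$, where $H$ is a variable, produces exactly the multiplication of $\cB$. This can be read off from four triple products in $\cA$. It gives a functor $\Psi$, with no higher components, which replaces each arc by an infinite chain of figure-8 curves
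\[
L_i\xrightarrow{\,b\,}L_i\xrightarrow{\,b\,}L_i\xrightarrow{\,b\,}\cdots.
\]
Multiplication by $H$ moves this chain along by one step, so its mapping cone is equivalent to a single copy of $L_i$. The same argument gives $\Psi(\DD_1(T))\simeq L_T$. The functor $\Psi$ is full and faithful on such cones, and $\bG$ is its inverse. So the explicit functor here is $\Psi$, whereas~\cite{KWZ20} gives formulas in the direction of $\bG$.

The ingredients are familiar. Twisting by a Maurer--Cartan element is the method of bounding cochains~\cite{FOOO}. Cho, Hong, and Lau~\cite{CHL} apply it with formal parameters to immersed Lagrangians, and Hong~\cite{Hong} relates such deformations to wrapped Floer cohomology through Koszul duality. The computation in Lemma~\ref{lem:ff} is the duality between $\F[H]$ and $\F[b]/(b^2)$ from~\cite{BGG}. That the figure-8 curves should correspond to the cones of $H$ on the arcs is taken from~\cite{KWZ19,KWZ20}. No result of~\cite{KWZ20} is assumed below.

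\subsection{Notation and conventions}\label{sec:conventions}

Coefficients lie in the field $\F$ of two elements. Gradings are ignored until Remark~\ref{rem:gradings}. A quasi-isomorphism between categories of complexes means an $A_\infty$-functor that induces an equivalence of homotopy categories.

Let $\cX$ be $\cA$ or $\cB$. We view $\cX$ as a category with two objects, labelled $0$ and $1$, write $\cX_{ji}$ for the morphisms from $i$ to $j$, and compose from right to left. For vector spaces $V=V_0\oplus V_1$ and $W=W_0\oplus W_1$, put
\[
\Mor(V,W)=\bigoplus_{i,j}\Hom_\F(V_i,W_j)\otimes\cX_{ji}.
\]
The operations $\mu^k$ extend to these spaces by composing the linear maps. An object of $\Mod^{\cX}$ is a pair $(V,\delta)$, where $V$ is finite-dimensional and $\delta\in\Mor(V,V)$ is strictly triangular in some basis and satisfies
\begin{equation}\label{eq:MC}
\textstyle\sum_{k}\mu^k(\delta,\dots,\delta)=0.
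\end{equation}
The operations $m^k$ of $\Mod^{\cX}$ are obtained by inserting the differentials $\delta$ among the inputs of $\mu$ in all possible ways. (One may also admit type~D structures that are homotopy equivalent to such objects, as in~\cite{KWZ20}; the resulting category is quasi-isomorphic.)

The cone of a closed morphism $f\colon X\to Y$ is
\[
[X\xrightarrow{f}Y]=(X\oplus Y,\ \delta_X+\delta_Y+f).
\]
By triangularity, every object of $\Mod^{\cX}$ is an iterated cone of complexes with one generator. We use two standard facts about strictly unital $A_\infty$-categories over a field. Their proofs do not involve gradings.
\begin{enumerate}
\item[(S1)] The complexes $\Mor(Z,[X\xrightarrow{f}Y])$ and $\Mor([X\xrightarrow{f}Y],Z)$ are the mapping cones of $m^2(f,-)$ and $m^2(-,f)$. Morphisms that are isomorphic as arrows of the homotopy category have homotopy equivalent cones~\cite[Section~3]{Seidel}.
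\item[(S2)] A quasi-isomorphism has an inverse $A_\infty$-functor, up to isomorphism of functors~\cite[Theorem~2.9]{Seidel}.
\end{enumerate}

\subsection{Outline}

Section~\ref{sec:algebras} recovers $\cB$ from $\cA$, and Section~\ref{sec:invariants} recalls the two invariants. The functor $\Psi$ is constructed in Section~\ref{sec:functor} and inverted in Section~\ref{sec:proof}.

\section{The two algebras}\label{sec:algebras}

\subsection{\texorpdfstring{The algebra $\cA$}{The algebra A}}

The objects of $\cA$ are the figure-8 curves $L_0$ and $L_1$, and
\[
\cA_{ii}=\F\langle a_i,b_i,c_i,d_i\rangle,\qquad \cA_{ji}=\F\langle p_{ji},q_{ji}\rangle\quad(i\neq j).
\]
The names are those of~\cite{KWZ20}, where $p_{10}$ and $q_{10}$ are interchanged relative to~\cite{HHHK}. Let $\As$ be the span of the six elements $a_i$, $c_i$, $p_{ji}$, and put $b=b_0+b_1$. All operations of $\cA$ are tabulated in~\cite{HHHK}. We need only the following part of that table.

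\begin{theorem}[{\cite[Theorem~4.1]{HHHK}}]\label{thm:A}
The $A_\infty$-category $\cA$ is strictly unital, with units $a_0$ and $a_1$, and $\mu^k=0$ for $k\neq2,3$. Moreover:
\begin{enumerate}
\item[(i)] Under the associative product $\mu^2$, the subspace $\As$ is a subalgebra. Its only non-zero products of non-unit basis elements are $p_{01}p_{10}=c_0$ and $p_{10}p_{01}=c_1$. The element $b$ is central, $b^2=0$, and multiplication by $b$ takes $a_i$, $c_i$, $p_{ji}$ to $b_i$, $d_i$, $q_{ji}$.
\item[(ii)] The operation $\mu^3$ vanishes whenever two of its inputs belong to $\{b_0,b_1\}$.
\item[(iii)] On the basis elements $a_i$, $b_i$, $c_i$, $p_{ji}$, the only non-zero values of $\mu^3$ are
\begin{align*}
\mu^3(p_{01},p_{10},b_0)&=a_0, & \mu^3(c_0,b_0,c_0)&=c_0,\\
\mu^3(p_{10},b_0,p_{01})&=a_1, & \mu^3(c_1,b_1,c_1)&=c_1.
\end{align*}
\end{enumerate}
\end{theorem}

In particular, $\cA=\As\oplus\As b$, and $\mu^3$ vanishes on $\As$.

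\subsection{\texorpdfstring{The algebra $\cB$}{The algebra B}}

This is the path algebra of the quiver
\[
\begin{tikzcd}[column sep=1.8cm]
0 \arrow[loop left,"D_0"] \arrow[r,bend left=20,"S_{10}"] & 1 \arrow[l,bend left=20,"S_{01}"] \arrow[loop right,"D_1"]
\end{tikzcd}
\]
modulo the relations $SD=DS=0$, where $S=S_{01}+S_{10}$ and $D=D_0+D_1$. It has no differential and no higher products. We write $\iota_0$, $\iota_1$ for its idempotents. The central element $H=D+S^2$ makes $\cB$ an algebra over $\F[H]$.

\subsection{\texorpdfstring{Twisting $\cA$ gives $\cB$}{Twisting A gives B}}

For $x,y\in\As$, set
\[
x\star y=\mu^2(x,y)+H\big(\mu^3(b,x,y)+\mu^3(x,b,y)+\mu^3(x,y,b)\big),
\]
and extend $\star$ bilinearly over $\F[H]$ to $\As[H]=\As\otimes\F[H]$.

\begin{proposition}\label{prop:twist}
The assignment $\iota_i\mapsto a_i$, $D_i\mapsto c_i$, $S_{ji}\mapsto p_{ji}$ defines an isomorphism of $\F[H]$-algebras $\cB\cong(\As[H],\star)$.
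\end{proposition}

\begin{proof}
The paths $\iota_i$, $S^n\iota_i$, $D^n\iota_i$ with $n\geq1$ form a basis of $\cB$ over $\F$. Since
\[
H^n=D^n+S^{2n},\qquad H^nD=D^{n+1},\qquad H^nS=S^{2n+1}\qquad(n\geq1),
\]
the six elements $\iota_i$, $D_i$, $S_{ji}$ form a basis over $\F[H]$. They multiply according to
\[
S^2=D+H,\qquad D^2=HD,\qquad SD=DS=0.
\]
By Theorem~\ref{thm:A}, the $a_i$ are units for $\star$, and
\[
p_{01}\star p_{10}=c_0+Ha_0,\qquad p_{10}\star p_{01}=c_1+Ha_1,\qquad c_i\star c_i=Hc_i,
\]
while any product of a $p$ and a $c$ is zero. The two multiplication tables coincide.
\end{proof}

From now on we identify $\cB$ with $\As[H]$. Setting $H=0$ gives an algebra map $\cB\to\As$, written $x\mapsto\bar x$.

\section{Complex-valued tangle invariants}\label{sec:invariants}

With a complex $N=(V,\delta)$ in $\Mod^{\cB}$ we associate its reduction and its cone:
\[
\overline N=(V,\bar\delta)\in\Mod^{\cA},\qquad C(N)=[N\xrightarrow{H\cdot\id}N]\in\Mod^{\cB}.
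\]
The first satisfies~\eqref{eq:MC} because $\mu^3$ vanishes on $\As$.

Let $\KhT{T}$ be Bar-Natan's complex of $T$ over the cobordism category $\Cob$~\cite{BN}. This category is linear over $\F[H]$, where $H$ adds a handle to the component of a cobordism that contains the distinguished end.

\subsection{\texorpdfstring{The invariant $\DD_1(T)$}{The invariant D1(T)}}

Exactly two crossingless 4-ended tangles have no closed components. They span a full subcategory of $\Cob$ isomorphic to $\cB$, with the saddle cobordisms corresponding to $S_{01}$ and $S_{10}$, and every object of $\Cob$ is isomorphic to a direct sum of copies of them \cite[Theorem~4.21 and Observation~4.18]{KWZ19}. Thus $\KhT{T}$ is isomorphic to a complex $\DD(T)\in\Mod^{\cB}$. By definition,
\[
\DD_1(T)=C(\DD(T)).
\]

\subsection{\texorpdfstring{The invariant $L_T$}{The invariant LT}}

The dotted cobordism category used in~\cite{HHHK} is the quotient of $\Cob$ by $H=0$; see~\cite[Remark~4.12]{KWZ19}. In~\cite[Proposition~6.3 and Theorem~7.1]{HHHK}, this quotient is mapped to the additive enlargement of $\As$ by a linear functor that takes the two basic tangles to $L_0$ and $L_1$ and the saddles to $p_{01}$ and $p_{10}$. By definition, $L_T$ is the image of $\KhT{T}$.

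The next statement, also noted in~\cite[Section~3.3]{KWZ20}, only unwinds these definitions.

\begin{observation}\label{obs:LT}
The complexes $L_T$ and $\overline{\DD(T)}$ are isomorphic. Indeed, the functor just described turns the isomorphism $\KhT{T}\cong\DD(T)$ into an isomorphism of complexes over $\As$. On $\cB$, it kills $H$ and sends $S_{ji}$ to $p_{ji}$. As $H$, $S$, and the idempotents generate $\cB$, it restricts there to the map $x\mapsto\bar x$.
\end{observation}

\section{\texorpdfstring{A functor from $\Mod^{\cB}$ to infinite complexes over $\cA$}{A functor to infinite complexes over A}}\label{sec:functor}

Let $\LMod$ be defined like $\Mod^{\cA}$, except that $V$ may have countable dimension and $\delta$ need not be triangular. Because $\mu^k=0$ for $k>3$, the sums in~\eqref{eq:MC} and in the operations $m^k$ remain finite. The usual formal argument therefore shows that $\LMod$ is a strictly unital $A_\infty$-category. It contains $\Mod^{\cA}$ as a full subcategory and has cones, to which (S1) applies.

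\begin{definition}
Let $V$ and $W$ be finite-dimensional, and write $V[H]=V\otimes\F[H]$. A morphism $f\in\Mor(V,W)$ over $\cB$ is a sum of terms $\varphi\otimes H^nx$ with $x\in\As$. Moving $H^n$ to the first factor, ie replacing each term by $(\varphi\otimes H^n)\otimes x$, gives a morphism $\tilde f\in\Mor(V[H],W[H])$ over $\cA$. Put
\[
\beta=\sum_{i}(\id_{V_i}\otimes H)\otimes b_i\in\Mor(V[H],V[H]),
\]
and define
\[
\Psi(V,\delta)=(V[H],\,\beta+\tilde\delta),\qquad \Psi(f)=\tilde f.
\]
\end{definition}

\begin{lemma}\label{lem:functor}
With all higher components equal to zero, $\Psi$ is an $A_\infty$-functor $\Mod^{\cB}\to\LMod$. It satisfies $\Psi[X\xrightarrow{f}Y]=[\Psi X\xrightarrow{\tilde f}\Psi Y]$.
\end{lemma}

\begin{proof}
For $k\geq0$, let $\mu^k_\beta$ be the operation with $k$ inputs obtained by inserting $\beta$ into $\mu$ in all possible ways. The linear maps occurring in any $\tilde f$ commute with $H$, so
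\[
\mu^0_\beta=0,\qquad \mu^1_\beta(\tilde f)=0,\qquad \mu^2_\beta(\tilde g,\tilde f)=\widetilde{gf},\qquad \mu^k_\beta(\tilde f_k,\dots,\tilde f_1)=0\quad(k\geq3).
\]
The first two identities hold because $b^2=0$, $b$ is central, and $\mu^3$ vanishes when two inputs equal $b$. The third is Proposition~\ref{prop:twist}. The fourth holds because $\mu^3$ vanishes on $\As$ and there are no higher operations.

Inserting $\beta+\tilde\delta$ into $\mu$ is the same as inserting $\tilde\delta$ into $\mu_\beta$. So the left side of~\eqref{eq:MC} for $\Psi(V,\delta)$ is $\widetilde{\delta\delta}=0$. Likewise,
\[
m^1(\tilde f)=\widetilde{\delta f}+\widetilde{f\delta},\qquad m^2(\tilde g,\tilde f)=\widetilde{gf},\qquad m^k(\tilde f_k,\dots,\tilde f_1)=0\quad(k\geq3).
\]
These are the functor relations. The formula for cones is immediate from the definition.
\end{proof}

\begin{lemma}\label{lem:cone}
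For every $N\in\Mod^{\cB}$, there is a homotopy equivalence $\pi\colon\Psi C(N)\to\overline N$.
\end{lemma}

\begin{proof}
Write $N=(V,\delta)$. The complex $\Psi C(N)=[\Psi N\xrightarrow{H}\Psi N]$ has underlying space $V[H]\oplus V[H]$. Let $\pi$ be the linear map to $V$ that takes the constant term of the second summand. It intertwines the differential of $\Psi C(N)$ with $\bar\delta$, because all other terms of that differential raise the power of $H$. By strict unitality, $\pi$ is a closed morphism once its coefficients are taken to be the units $a_i$, and $m^2(\pi,-)$ is just composition with the linear map $\pi$.

The kernel of $\pi$ is the subcomplex $V[H]\oplus HV[H]$. Dividing the second summand by $H$ identifies it with the cone of the identity of $\Psi N$. For each $Z\in\LMod$ we thus have an exact sequence of chain complexes
\[
0\longrightarrow\Mor(Z,[\Psi N\xrightarrow{\id}\Psi N])\longrightarrow\Mor(Z,\Psi C(N))\xrightarrow{\,m^2(\pi,-)\,}\Mor(Z,\overline N)\longrightarrow0.
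\]
The first complex is the cone of an identity map, hence acyclic. So $m^2(\pi,-)$ is an isomorphism on homology for all $Z$. By the Yoneda lemma, $\pi$ is invertible in the homotopy category.
\end{proof}

Let $P_i\in\Mod^{\cB}$ be the complex with one generator, in idempotent $\iota_i$, and put $K_i=C(P_i)$. Then $\overline{P_i}=L_i$, so Lemma~\ref{lem:cone} gives $\Psi K_i\simeq L_i$.

\begin{definition}
Let $\cK$ be the full subcategory of $\Mod^{\cB}$ consisting of the iterated cones of $K_0$ and $K_1$.
\end{definition}

Every $C(N)$ lies in $\cK$. This follows by induction on the number of generators of $N$: if $N$ is the cone of $f\colon X\to Y$, then $C(N)$ is the cone of $f\oplus f\colon C(X)\to C(Y)$.

\begin{lemma}\label{lem:ff}
For $N\in\Mod^{\cB}$ and $K\in\cK$, the map $\Psi\colon\Mor(N,K)\to\Mor(\Psi N,\Psi K)$ is an isomorphism on homology.
\end{lemma}

\begin{proof}
A cone in either variable gives a short exact sequence of morphism complexes, and $\Psi$ respects these sequences. By the five lemma, we may assume that $N=P_i$ and $K=K_j$. By Lemma~\ref{lem:cone}, it then suffices to consider the composite
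\[
\theta\colon\Mor(P_i,K_j)\xrightarrow{\ \Psi\ }\Mor(\Psi P_i,\Psi K_j)\xrightarrow{\,m^2(\pi,-)\,}\Mor(\Psi P_i,L_j).
\]
The source is $[\cB_{ji}\xrightarrow{H}\cB_{ji}]$. Its homology is $\cB_{ji}/H\cB_{ji}=\As_{ji}$, represented in the second copy of $\cB_{ji}$.

The target is $\Hom_\F(\F[H],\cA_{ji})$. We write its elements as sequences $g=(g_0,g_1,\dots)$, where $g_n=g(H^n)$. By Theorem~\ref{thm:A}(ii), the differential is
\[
m^1(g)=\mu^2(g,\beta)+\mu^3(g,\beta,\beta)=(g_1b,\,g_2b,\,\dots).
\]
On $\cA_{ji}=\As_{ji}\oplus\As_{ji}b$, multiplication by $b$ has kernel and image equal to $\As_{ji}b$. So $g$ is a cycle exactly when $g_n\in\As_{ji}b$ for all $n\geq1$, and a boundary exactly when this holds for all $n\geq0$. Hence $g\mapsto g_0$ identifies the homology with $\cA_{ji}/\As_{ji}b=\As_{ji}$.

Finally, $\theta$ sends an element $x$ of the second copy of $\cB_{ji}$ to $(\bar x,0,0,\dots)$. So it induces the identity of $\As_{ji}$.
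\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Let $\cE$ be the full subcategory of $\LMod$ consisting of the objects that are homotopy equivalent to objects of $\Mod^{\cA}$. The inclusion $\Mod^{\cA}\hookrightarrow\cE$ is a quasi-isomorphism. The argument is summarized by the following square, which commutes on objects up to homotopy by Lemma~\ref{lem:cone}.
\[
\begin{tikzcd}[column sep=2.2cm,row sep=1.1cm]
\Mod^{\cB}\arrow[r,"C"]\arrow[d,"H=0"'] & \cK\arrow[d,"\Psi"]\\
\Mod^{\cA}\arrow[r,hook,"\sim"] & \cE
\end{tikzcd}
\]

\begin{proposition}\label{prop:equivalence}
The functor $\Psi$ restricts to a quasi-isomorphism $\cK\to\cE$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ff}, $\Psi$ is full and faithful on the homotopy category of $\cK$. It remains to identify its image.

Suppose that $\Psi K\simeq X$ and $\Psi K'\simeq X'$, with $K,K'\in\cK$ and $X,X'\in\Mod^{\cA}$. Then homotopy classes of closed morphisms $g\colon K\to K'$ correspond bijectively to those of closed morphisms $f\colon X\to X'$. For corresponding $g$ and $f$, Lemma~\ref{lem:functor} and (S1) give
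\[
\Psi[K\xrightarrow{g}K']\simeq[X\xrightarrow{f}X'].
\]
Starting from $\Psi K_i\simeq L_i$, induction now shows that, up to homotopy equivalence, the images of the iterated cones of $K_0$ and $K_1$ are precisely the iterated cones of $L_0$ and $L_1$. The former cones make up $\cK$ and the latter make up $\Mod^{\cA}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{prop:equivalence} and (S2), there is a quasi-isomorphism $\Phi\colon\cE\to\cK$ inverse to $\Psi$. Its restriction $\bG$ to $\Mod^{\cA}$ is a quasi-isomorphism onto the full subcategory $\cK$ of $\Mod^{\cB}$. For any $N\in\Mod^{\cB}$, the cone $C(N)$ lies in $\cK$, so Lemma~\ref{lem:cone} gives
\[
\bG(\overline N)\simeq\Phi\Psi C(N)\simeq C(N).
\]
Taking $N=\DD(T)$ and using Observation~\ref{obs:LT}, we obtain $\bG(L_T)\simeq\DD_1(T)$. Conversely, $\Psi(\DD_1(T))\simeq L_T$, so each invariant determines the other up to homotopy.
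\end{proof}

\begin{remark}\label{rem:gradings}
The proof respects the homological and quantum gradings. Give $S$ and $p_{ji}$ bidegree $(0,-1)$, give $D$, $H$, and $c_i$ bidegree $(0,-2)$, and let multiplication by $b$ have bidegree $(1,2)$. In the table of~\cite{HHHK}, the operation $\mu^k$ then has bidegree $(2-k,0)$. Moreover, $\beta$ has bidegree $(1,0)$, as a differential should. The argument therefore applies to bigraded complexes, with the usual shifts in the cones and with morphism spaces spanned by homogeneous maps. The only change is that the sequences in Lemma~\ref{lem:ff} have finite support.
\end{remark}

\end{document}
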